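\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{Stable narrow rings from close encounters\\ with a Newtonian satellite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a small rotating point mass $\mu$ permanently traps particles near every non-degenerate fold of its consecutive collision orbits. They form a ring of width $O(\mu)$ and phase-space volume of exact order $\mu^5$, organized by stable periodic orbits of Poincar\'e's second species. In the planar circular restricted three-body problem the Jacobi constants of such folds are dense in $(-2\sqrt2,3)$. Trapped motion of positive measure survives a small eccentricity, a second light satellite, or a small mass of the particle.
\end{abstract}

A light particle that passes close to a satellite is scattered in a way that depends very sensitively on its initial conditions. Satellites are nevertheless associated with the confinement of narrow planetary rings~\cite{GT79}. Benet and Seligman~\cite{BS00} argued that repeated scattering can itself confine: in a rotating system, saddle-center bifurcations generically create stable islands, and the particles in these islands form rings. They worked this out for hard discs. Appealing to H\'enon's consecutive collision orbits~\cite{H68}, they suggested that a gravitating shepherd should act similarly. Later studies support this picture~\cite{B01,MB07} and have explored the trapped volume numerically~\cite{BM09}. Stable orbits that visit both primaries, again born in saddle-center bifurcations, have recently been computed~\cite{RR26}.

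For a Newtonian satellite the limit of small mass is singular, and the orbits involved are Poincar\'e's solutions of the second species. Hitzl and H\'enon~\cite{HH77} identified, at zero mass, the critical collision orbits near which small ranges of stability should be expected. The rigorous constructions~\cite{MN95,BMK00,FNS02,GLS25} rest on transversality and give periodic orbits and symbolic dynamics, but no stable motion. In particular, the theorem of Bolotin and MacKay~\cite{BMK00} excludes the critical orbits by hypothesis. The known invariant tori close to collision~\cite{CL88,F01} belong to another regime, where the particle remains bound to the body it approaches. To our knowledge, no stable orbit of the second species has been proved to exist.

In this Letter we construct such orbits, and thereby turn the ring mechanism of Ref.~\cite{BS00} into a theorem for the Newtonian force. We first treat a general rotating system and determine the size of its rings. We then verify the hypotheses for the restricted three-body problem, with no appeal to genericity or to numerical evidence. Finally we give up the conservation of the Jacobi integral.

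We identify the plane with $\mathbb C$ and work in the synodic frame, which rotates with unit angular velocity and has the satellite at the origin. The Jacobi integral is the Hamiltonian
\beq
H_\mu=\tfrac12|p-iq|^2+V(q,\mu)-\frac{\mu}{|q|},
\label{ham}
\eeq
whose value we denote by $E$. Here $V$ is any real-analytic function, defined for $\mu$ near zero and for $q$ in a domain containing $0$. The planar circular restricted three-body problem is the case
\beq
V=-\tfrac12|q+1-\mu|^2-\frac{1-\mu}{|q+1|},
\label{rtbp}
\eeq
with Jacobi constant $C=-2E$.

A \emph{collision arc} is an orbit $\gamma$ of $H_0$ that leaves $q=0$ with speed $w>0$ and first returns there at a time $T$. Let $E_*$ be its energy, $\theta_*$ its initial direction, and $\delta$ the angle between its final and initial velocities. Draw an analytic curve through $q=0$, transverse to the final velocity. The orbit of $H_0$ that leaves $q=0$ with direction $\theta$ and energy $E$ crosses this curve, near time $T$, at a signed distance $b(\theta,E)$ from the origin. We call $\gamma$ a \emph{fold} if $0<\delta<\pi$ and, at $(\theta_*,E_*)$,
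\beq
b=b_\theta=0,\qquad b_{\theta\theta}\neq0,\qquad b_E\neq0 .
\label{fold}
\eeq
These conditions do not depend on the choice of the curve. They say that $E$ has a non-degenerate extremum along a regular family of arcs. An orbit of $H_\mu$ \emph{follows} $\gamma$ if, for all time, it alternates between pieces close to $\gamma$ and passages by the satellite. The tolerance is small but independent of $\mu$, and is specified below. We shall prove four statements, in which $c$ and $c'$ denote positive constants independent of $\mu$.

\medskip\noindent
(A) \emph{Let $\gamma$ be a fold. There are a constant $c_2\ne0$ and energies $E_\mu=E_*+O(\mu)$ with the following property. Let $m$ range over a compact subset of $(-1,3)\setminus\{0,\frac9{16},\frac54\}$. For all sufficiently small $\mu>0$, each level $E=E_\mu+c_2\mu^2m$ contains an elliptic, orbitally stable periodic orbit that follows $\gamma$. Its least distance from the satellite is}
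\beq
|q|_{\min}=\frac{\mu}{w^2}\Big(\frac1{\sin(\delta/2)}-1+o(1)\Big).
\label{dmin}
\eeq

\noindent
(B) \emph{For all sufficiently small $\mu>0$, the states whose orbits follow the fold $\gamma$ form a set with non-empty interior and with Liouville measure between $c\mu^5$ and $c'\mu^5$. Apart from a null set, these orbits stay within distance $c'\mu$ of the curve $\gamma$ in the $q$-plane. In the sidereal frame they thus form a narrow ring that rotates with the satellite.}

\medskip\noindent
(C) \emph{In the restricted problem~(\ref{rtbp}) the Jacobi constants of folds are dense in $(-2\sqrt2,3)$. Given any open subinterval and any $n$, there are therefore, for all sufficiently small $\mu>0$, at least $n$ rings that are disjoint in phase space and have Jacobi constants in that subinterval.}

\medskip\noindent
(D) \emph{For each fold $\gamma$ and each sufficiently small $\mu>0$ there is a periodic orbit $\Gamma$, following $\gamma$, with the following property. Add an action-angle pair $(J_3,\alpha_3)$ and consider}
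\beq
\mathcal H=H_\mu+\nu J_3+\epsilon F(q,p,J_3,\alpha_3,\epsilon),\qquad \nu\neq0,
\label{pert}
\eeq
\emph{where $F$ is real-analytic for $(q,p)$ near $\Gamma$, $J_3$ in an interval, all $\alpha_3$, and $\epsilon$ near zero. Given a neighborhood of $\Gamma$, for all sufficiently small $\epsilon$ there is a set of positive measure of quasi-periodic motions for which $(q,p)$ never leaves it.}

\medskip
We begin with a single encounter. The Levi-Civita substitution $q=z^2$, $p=P/(2\bar z)$ is canonical. Up to a change of time and the identification $(z,P)\sim(-z,-P)$, it maps the level $H_\mu=E$ to the level $K=\mu$ of the even analytic Hamiltonian
\beq
K=\tfrac18\big|P-2i|z|^2z\big|^2-|z|^2\big[E-V(z^2,\mu)\big].
\eeq
Put $w^2=2[E-V(0,\mu)]$ and $\lambda=w/2$. In the canonical variables $s=(P-2wz)/(2\sqrt w)$ and $u=(P+2wz)/(2\sqrt w)$, the quadratic part of $K$ is $\lambda\langle s,u\rangle$, where the brackets denote the real scalar product. Thus an encounter is a passage near a saddle, as in Refs.~\cite{MN95,BMK00}.

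Nonlinear stability requires control of several derivatives of this passage. We obtain it from a canonical change of variables after which
\beq
K=\lambda\langle s,u\rangle+R,\qquad R=O(|s|^2|u|^2).
\label{nf}
\eeq
To construct the change, note that the local unstable and stable manifolds are analytic Lagrangian graphs. Two canonical shears turn them into the planes $s=0$ and $u=0$, on which $K$ vanishes. The vector field on the first plane has eigenvalues $\lambda,\lambda$, so by Poincar\'e's theorem an analytic change of $u$ linearizes it. Extending this change canonically, linearly in $s$, gives $K=\lambda\langle s,u\rangle+O(|s|^2)$. The same operation on the second plane gives $K=\lambda\langle s,u\rangle+O(|u|^2)$. It preserves the previous relation, because it alters $s$ by $O(|s|^3)$ and $u$ by $O(|s|^2|u|)$. Hence every monomial of $R$ has degree at least two in $s$ and in $u$. All these changes are odd, are analytic also in $(E,\mu)$, and equal the identity up to cubic terms.

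Fix a small $r>0$. In the level $K=\mu$, take the entrance section $\Sigma^-=\{|s|=r\}$ with angle $\psi=\arg s$, and the exit section $\Sigma^+=\{|u|=r\}$ with angle $\varphi=\arg u$. Both angles are defined modulo $\pi$. Write $\bar us=\rho+iI$. Near $\rho=I=0$, Eq.~(\ref{nf}) determines $\rho$ on either section as an analytic function of the angle, $I$, $E$ and $\mu$, with
\beq
\rho=\mu/\lambda+O(\mu^2+I^2).
\label{rho}
\eeq
The symplectic form $d\langle s,du\rangle$ restricts to $dI\wedge d\psi$ on $\Sigma^-$ and to $dI\wedge d\varphi$ on $\Sigma^+$.

Let an orbit enter with $I=\mu j$, where $j$ is bounded. Let $\tau$ be $\lambda$ times the regularized time since entry, and substitute
\beq
s=e^{-\tau}\hat s,\qquad u=\mu e^{\tau}\hat u .
\label{subst}
\eeq
Initially $\hat s=re^{i\psi}$ and $\hat u=[\lambda^{-1}-ij+O(\mu)]e^{i\psi}/r$. Each term of $R_u$ contains two factors $s$ and one factor $u$, and each term of $R_s$ contains one factor $s$ and two factors $u$. The equations of motion therefore become
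\beq
\frac{d}{d\tau}(\hat s,\hat u)=\mu\,G(\hat s,\hat u,e^{-\tau},\mu e^\tau,E,\mu),
\label{slow}
\eeq
where $G$ is analytic and has bounded derivatives as long as $(\hat s,\hat u)$ stays near its initial value and $|u|\le2r$.

Set $\tilde\mu=\mu\log(1/\mu)$. An error $O(\tilde\mu)$ will always be understood in $C^k$, for any fixed $k$, with the energy among the variables. Over a time $\log(1/\mu)+O(1)$, Gronwall's inequality for Eq.~(\ref{slow}) and its variational equations shows that $(\hat s,\hat u)$ changes by $O(\tilde\mu)$. The exit time solves $\tau+\log|\hat u|=\log(r/\mu)$. It therefore lies in this range and has bounded derivatives. At exit the angle is $\varphi'=\arg\hat u$ and $I'=\mu\,{\rm Im}(\bar{\hat u}\hat s)$. Writing $I'=\mu j'$, we obtain
\beq
\varphi'=\psi-\arctan(\lambda j)+O(\tilde\mu),\qquad j'=j+O(\tilde\mu).
\label{inner}
\eeq
If we do not assume $I=O(\mu)$, the substitution~(\ref{subst}) with $|u(0)|$ in place of $\mu$ still gives
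\beq
\varphi'=\psi-\arg(\rho+iI)+o(1)\qquad\text{as }\mu+|I|\to0 .
\label{rough}
\eeq

Next we attach the flight along $\gamma$. For $\mu=0$, the point of $\Sigma^+$ with $I=0$ and angle $\varphi$ lies on the orbit that leaves the satellite in the direction $\theta=2\varphi$. The point of $\Sigma^-$ with $I=0$ and angle $\psi$ lies on the orbit that hits the satellite while moving in the direction $2\psi+\pi$. The angles belonging to $\gamma$ can thus be chosen so that
\beq
|\varphi_*-\psi_*|=\tfrac12(\pi-\delta)\in(0,\pi/2).
\label{angle}
\eeq
The flow near $\gamma$ defines an area-preserving map $(\varphi,I)\mapsto(\psi,I^-)$ from $\Sigma^+$ to $\Sigma^-$. It is analytic in all its arguments, including $E$ and $\mu$, also at $\mu=0$.

At $\mu=0$, both $I^-$ and the distance by which an orbit misses the satellite are regular defining functions of the set of colliding orbits in $\Sigma^-$. Consequently $I^-$, evaluated at $I=\mu=0$, is a non-vanishing multiple of $b(2\varphi,E)$. At the fold $\partial I^-/\partial\varphi=0$, so area preservation gives $(\partial\psi/\partial\varphi)(\partial I^-/\partial I)=1$. We may then write the map as
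\beq
I=B(\varphi,I^-,E,\mu),\qquad \psi=\Psi(\varphi,I^-,E,\mu),
\label{outer}
\eeq
with $\Psi_\varphi\ne0$. The function $\beta(\varphi,E)=B(\varphi,0,E,0)$ is again a non-vanishing multiple of $b$. It satisfies $\beta=\beta_\varphi=0$ and $\beta_{\varphi\varphi}\beta_E\ne0$ at $(\varphi_*,E_*)$.

We can now make the notion of following $\gamma$ precise. Fix a small $d>0$. We require that $|E-E_*|<d$ and that the orbit be a doubly infinite succession of these flights and of passages from $\Sigma^-$ to $\Sigma^+$, each flight starting with $|\varphi-\varphi_*|<d$ and $|I|<d$. For such an orbit, Eqs.~(\ref{rough}) and~(\ref{angle}) give $|I^-|\le c'|\rho|$. Then $I^-=O(\mu)$ by Eq.~(\ref{rho}), and Eq.~(\ref{inner}) applies to every passage.

These passages are free of collisions. Indeed, $z=(u-s)/(2\sqrt w)$ up to cubic terms, and the angle between $u$ and $s$ stays close to the non-zero value~(\ref{angle}). For small $r$ it follows that $|z|$ is comparable to $|s|+|u|$. Moreover $\bar us=\mu[\lambda^{-1}+ij+o(1)]$ throughout the passage. The minimum of $|z|$ is thus attained where $|s|+|u|=O(\sqrt\mu)$, and there the cubic terms are negligible. We find
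\beq
|q|_{\min}=\frac{2|s||u|-2\langle s,u\rangle}{4w}+o(\mu)
=\frac{\mu}{w^2}\Big(\sqrt{1+\lambda^2j^2}-1+o(1)\Big).
\label{dj}
\eeq

We compose a flight and a passage by using two consecutive exit angles $\varphi,\varphi'$ as coordinates. Insert $I^-=\mu j$ in Eq.~(\ref{outer}), and substitute the resulting $\psi$ in the first of Eqs.~(\ref{inner}). By the implicit function theorem there is a unique solution
\[
j=\lambda^{-1}\tan[\Psi(\varphi,0,E,0)-\varphi']+O(\tilde\mu).
\]
The return map to $\Sigma^+$ therefore takes the form
\beq
I=\beta(\varphi,E)+\mu X(\varphi,\varphi'),\qquad I'=\mu Y(\varphi,\varphi').
\label{cross}
\eeq
Here $Y=j+O(\tilde\mu)$ and $X=jB_{I^-}+B_\mu+O(\tilde\mu)$, with the derivatives of $B$ taken at $I^-=\mu=0$. Both functions depend on $E$ and $\mu$, and both converge in $C^k$ as $\mu\to0$. Area preservation means that $\partial_2X=-\partial_1Y$. At the fold this derivative tends to
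\[
\kappa=-\lambda^{-1}\Psi_\varphi\sec^2(\psi_*-\varphi_*)\neq0 .
\]
The orbits following $\gamma$ correspond exactly to the solutions, with $|\varphi_n-\varphi_*|<d$, of
\beq
\beta(\varphi_n,E)+\mu X(\varphi_n,\varphi_{n+1})-\mu Y(\varphi_{n-1},\varphi_n)=0 .
\label{rec}
\eeq

To center this recurrence, we require its left side and the derivative of that side with respect to $\varphi_n$ to vanish when all three angles equal $\varphi_\mu$ and $E=E_\mu$. At $\mu=0$ these two equations have the solution $(\varphi_*,E_*)$, with Jacobian $-\beta_E\beta_{\varphi\varphi}\ne0$. They thus have a solution $(\varphi_\mu,E_\mu)=(\varphi_*,E_*)+O(\mu)$. With the derivatives of $\beta$ taken at the fold, set
\beq
\varphi_n=\varphi_\mu+c_1\mu x_n,\qquad E=E_\mu+c_2\mu^2m,\qquad
c_1=\frac{2\kappa}{\beta_{\varphi\varphi}},\qquad c_2=-\frac{\kappa c_1}{\beta_E}.
\label{scale}
\eeq
By Taylor's formula, for bounded $x$ and $m$ the left side of Eq.~(\ref{rec}) is
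\[
\mu^2\big[\beta_Ec_2m+\tfrac12\beta_{\varphi\varphi}c_1^2x_n^2+\kappa c_1(x_{n+1}+x_{n-1})+O(\tilde\mu)\big].
\]
We arrive at
\beq
x_{n+1}+x_{n-1}=m-x_n^2+O(\tilde\mu),
\label{henon}
\eeq
a $C^k$-small perturbation of the area-preserving H\'enon map. Rescalings to this map are familiar from homoclinic tangencies~\cite{MR97,DGG15} and steep billiard-like potentials~\cite{TRK98}. Here the rescaling is available for every small value of the physical mass.

For $-1<m<3$ the H\'enon map has the elliptic fixed point $x_0=\sqrt{1+m}-1$, with multipliers $e^{\pm i\vartheta}$, where $\cos\vartheta=-x_0$. Resonances of order at most four occur only at $m=0$ and $m=5/4$. The twist is known (see Ref.~\cite{DMS00}) and is quickly recovered. Insert
\[
x_n=x_0+A\cos n\omega+A^2(a_0+a_2\cos2n\omega)+\cdots .
\]
At second order we get $a_0=-1/[4(1-\cos\vartheta)]$ and $a_2=-a_0/(1+2\cos\vartheta)$. At third order we get $2\cos\omega-2\cos\vartheta=-A^2(2a_0+a_2)$, that is,
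\beq
\omega=\vartheta-\frac{1+4\cos\vartheta}{8\sin\vartheta\,(1-\cos\vartheta)(1+2\cos\vartheta)}\,A^2+\cdots .
\label{twist}
\eeq
The twist vanishes only at $m=9/16$, where it changes sign.

Moser's theorem~\cite{M62} states that an elliptic fixed point of a smooth area-preserving map is surrounded by arbitrarily small invariant circles, provided it has non-zero twist and no resonance of order at most four. It also provides invariant circles near these for every map that is sufficiently $C^k$-close, with $k$ large, and preserves a smooth area. The fixed point, its multipliers and its twist depend continuously on the map in $C^3$. The theorem therefore applies to Eq.~(\ref{henon}), uniformly for $m$ in the compact set of~(A). Applied also to the neighboring energies, it gives orbital stability. At the fixed point $\lambda|j|\to\cot(\delta/2)$ by Eq.~(\ref{angle}), so Eq.~(\ref{dj}) gives Eq.~(\ref{dmin}). This proves~(A).

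We turn to the size of the ring. In a flow box the Liouville measure is $dE\,dt\,dI\,d\varphi$. The physical return time is bounded above and below, since a passage lasts $\int|z|^2d\tau/\lambda=O(1)$. By Eqs.~(\ref{cross}) and~(\ref{scale}), the remaining factor is
\beq
dE\,dI\,d\varphi=\mu|\partial_2X|\,dE\,d\varphi\,d\varphi'
=\mu^5c_1^2\,|c_2\,\partial_2X|\,dm\,dx\,dx' .
\label{vol}
\eeq
For $m$ in a short interval around $1/4$ and all small $\mu$, Moser's theorem gives an invariant circle that encloses a fixed disc of the $(x,x')$-plane. Every orbit starting in this disc is trapped. This gives the non-empty interior and the lower bound in~(B).

For the upper bound consider any solution of Eq.~(\ref{rec}). Put $y_n=\varphi_n-\varphi_\mu$, $\|y\|=\sup|y_n|$ and $e=-2\beta_E(E-E_\mu)/\beta_{\varphi\varphi}$. Expand about the center, where $\beta_\varphi=O(\mu)$. If $d$ is small, we obtain
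\beq
y_n^2=g_ne+O(\mu\|y\|),\qquad \tfrac12\le g_n\le2 .
\label{apriori}
\eeq
Let $\Lambda$ be a large constant. If $e<0$, then $\|y\|^2+|e|/2\le c'\mu\|y\|$, which forces $\|y\|=O(\mu)$ and $e=O(\mu^2)$. If $0\le e\le\Lambda\mu^2$, we again get $\|y\|=O(\mu)$. By Eq.~(\ref{vol}), these two cases contribute a measure $O(\mu^5)$.

The remaining case $e>\Lambda\mu^2$ contributes nothing, by a horseshoe argument of the kind used for the H\'enon map itself~\cite{DN79}. Equation~(\ref{apriori}) gives first $\|y\|\le2\sqrt e$ and then $|y_n|\ge\sqrt e/2$ for all $n$. Between two such values of the same sign we have $|\beta_\varphi|\ge c\sqrt e$. Take two solutions of the same energy, with difference $\Delta_n$, whose $y_n$ have the same sign. Subtracting their equations~(\ref{rec}) gives, for large $\Lambda$,
\[
|\Delta_n|\le\frac{c'\mu}{\sqrt e}\max_{|l-n|\le1}|\Delta_l|\le\frac14\max_{|l-n|\le1}|\Delta_l| .
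\]
If the signs agree for all $|n|\le N$, then $\Delta_0$ and $\Delta_1$ are $O(4^{-N})$. The possible pairs $(\varphi_0,\varphi_1)$ are thus covered by $2^{2N+1}$ sets of area $O(16^{-N})$, for every $N$. They form a null set.

All the other trapped orbits have $E-E_*$, $\varphi_n-\varphi_*$ and $I_n$ of order $O(\mu)$. Their flights therefore stay within $O(\mu)$ of $\gamma$. During a passage, Eq.~(\ref{slow}) gives $\hat s=re^{i\psi_*}+O(\mu+\mu\tau)$. The position $q$ is an analytic function of $(s,u)$ that vanishes to second order at the origin. While $|u|\le|s|$, it differs from the point of $\gamma$ with $s=re^{i\psi_*-\tau}$, $u=0$ by
\[
O(|s||u|)+O\big(\mu(1+\tau)e^{-2\tau}\big)+O(\mu)=O(\mu),
\]
where the last term accounts for the change of the parameters. The outgoing half is treated in the same way, backwards from the exit. This completes the proof of~(B).

We now exhibit folds in the restricted three-body problem, where the orbits of $H_0$ are Kepler orbits seen from the rotating frame. In the sidereal frame the satellite is at $e^{it}$, and $w^2=3-C$. Let the particle leave it at $t=0$ with radial velocity $w\sin\chi$ and angular momentum $L=1-w\cos\chi$, so that $\theta=\chi-\pi/2$. If its orbit is an ellipse, with semi-major axis $a$, the period is $2\pi\Pi$, where
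\beq
\Pi(\chi,w)=a^{3/2}=(1-w^2+2w\cos\chi)^{-3/2}.
\label{period}
\eeq
Ellipses occur for some $\chi$ exactly when $w<1+\sqrt2$. The interval in~(C) is therefore the whole range in which bound Kepler orbits can meet the satellite with non-zero relative velocity.

We take $0<w<1+\sqrt2$ with $w\ne1,2$, and $\chi$ small. The ellipse is then neither rectilinear nor circular, and is almost tangent to the orbit of the satellite. The radial acceleration at $t=0$ is $L^2-1$, which equals $w(w-2)\ne0$ at $\chi=0$. Hence the particle passes an apsis at a small time $t_a$ and polar angle $f_a$. Both are analytic in $(\chi,w)$ and odd in $\chi$, with $t_a=\chi/(2-w)+O(\chi^3)$ and $f_a=(1-w)t_a+O(\chi^3)$. Their difference is
\beq
h(\chi,w)=t_a-f_a=\frac{w\chi}{2-w}+O(\chi^3).
\label{lag}
\eeq
For $\chi\ne0$, the symmetry of the ellipse shows that the particle crosses the unit circle only at the times $2\pi k\Pi$, with polar angle $0$, and at the times $2t_a+2\pi k\Pi$, with polar angle $2f_a$, where $k\in\mathbb Z$. These crossings are transverse. We may thus use the unit circle to define $b$. For the crossing at $T=2t_a+2\pi N\Pi$ we get, with an integer $M$,
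\beq
b=-2\pi N\,D,\qquad D=\Pi(\chi,w)+\frac{h(\chi,w)}{\pi N}-\frac MN .
\label{timing}
\eeq
This is a local form of H\'enon's timing condition~\cite{H68}.

At $\chi=0$, Eq.~(\ref{period}) gives
\[
\Pi_\chi=0,\qquad \Pi_{\chi\chi}=3wa^{5/2}\ne0,\qquad \Pi_w=3(w-1)a^{5/2}\neq0 .
\]
In particular, the values $w_0$ for which $\Pi(0,w_0)$ is a rational number $M_0/N_0$ are dense. Fix one of them, and let $(M,N)$ be a large multiple of $(M_0,N_0)$. We regard $1/N$ as a small parameter in the equations $D=D_\chi=0$. At $1/N=0$ they have the solution $(0,w_0)$, with Jacobian $-\Pi_w\Pi_{\chi\chi}\ne0$. For large $N$ they therefore have a solution with
\beq
w\to w_0,\qquad \chi=-\frac{1+o(1)}{3\pi N(2-w_0)\,a^{5/2}}\neq0 .
\eeq
At this solution $D_{\chi\chi}\ne0$ and $D_w\ne0$. Since $E=(w^2-3)/2$, conditions~(\ref{fold}) hold. The final synodic velocity is the initial one with its radial component reversed, so $\delta=2|\chi|\in(0,\pi)$. The arc avoids the central body because $L\ne0$.

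It remains to check that the arc does not meet the satellite before time $T$. A meeting at time $2\pi k\Pi$ requires $k\Pi\in\mathbb Z$. A meeting at time $2t_a+2\pi k\Pi$ requires $(N-k)\Pi\in\mathbb Z$, as is seen by subtracting the condition $D=0$. In both cases $l\Pi$ would be an integer for some integer $l$ with $1\le l\le N$. But $D=0$ gives
\[
N_0\,l\,\Pi=lM_0-\frac{N_0\,l\,h}{\pi N},
\]
and by Eq.~(\ref{lag}) the last term is non-zero and $O(1/N)$. For large $N$ this excludes an early meeting. The arc is thus a fold, and its Jacobi constant tends to $3-w_0^2$. Rings that belong to finitely many different values of $E_*$ are disjoint for small $\mu$, and~(C) follows.

So far the Jacobi integral has been conserved. To prove~(D), fix a small $\mu$ and consider the periodic orbits given by Eq.~(\ref{henon}) for $1/4\le m\le1$. They are elliptic, they have no resonance of order at most four, and $d\vartheta/dE\ne0$ along them. By Eq.~(\ref{twist}) their twist changes sign. We choose for $\Gamma$ an orbit at which it \emph{vanishes}. Near $\Gamma$ the Birkhoff normal form~\cite{AKN} reads
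\beq
H_\mu=E_\Gamma+\omega_1J_1+\omega_2J_2+\tfrac12Q(J,J)+O(|J|^{5/2}),
\label{birk}
\eeq
where $J_1$ varies along the family of periodic orbits, $J_2\ge0$ is the transverse action, and $Q$ is a symmetric bilinear form.

Up to sign and an additive constant, the rotation angle is $2\pi$ times the ratio of the second frequency to the first. At $J=0$ the derivative of this ratio in a direction $\zeta$ is $Q(v,\zeta)/\omega_1^2$, where $v=(-\omega_2,\omega_1)$ is tangent to the energy level. Vanishing twist means $Q(v,v)=0$, while $d\vartheta/dE\ne0$ means $Q(v,(1,0))\ne0$. Together these imply $\det Q<0$. We have thus obtained Kolmogorov's non-degeneracy condition without computing the period of the orbits.

Shift the origins of $J_3$ and of the energy so that $\mathcal H$ vanishes at $\epsilon=0$, $J=0$, $J_3=0$. The Hamiltonian $\mathcal H+\mathcal H^2/2$ has the same orbits as $\mathcal H$ near this level. The Hessian of its integrable part in the three actions has determinant $\nu^2\det Q\ne0$ at the origin.

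We use the KAM theorem in its standard quantitative form~\cite{P82}. Near a point where an analytic integrable Hamiltonian has non-singular Hessian, take a ball of small radius $\eta$ in the actions. Suppose that an analytic perturbation is bounded by a sufficiently small constant times $\eta^2$ on a complex neighborhood, of width $\eta$ in the actions and of fixed width in the angles. Then quasi-periodic invariant tori fill a set of positive measure. We apply this to the ball centered at $(J_1,J_2,J_3)=(0,3\eta,0)$, where the perturbation is $O(\eta^{5/2}+|\epsilon|)$. Taking first $\eta$ and then $\epsilon$ small proves~(D).

Statement~(D) covers three physical situations. In the first two, $F$ is independent of $J_3$ and $\alpha_3=\nu t$. The perturbation is then periodic in time, and Fubini's theorem gives positive measure in the variables $(q,p,t)$.

First, the satellite may have a small eccentricity. In rotating-pulsating coordinates, with the true anomaly as time, it remains at $q=0$ and the Hamiltonian has the form~(\ref{pert}) with $\nu=1$~\cite{S67}.

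Second, we may add another satellite of sufficiently small mass, on a prescribed circular orbit that does not meet the ring. Then $\nu$ is the difference of the two angular velocities, and no non-resonance condition on it is needed. For large $N$ our arcs lie close to the annulus bounded by the radii $1$ and $(1-w_0)^2/[2-(1-w_0)^2]$, which shrinks to the unit circle as $w_0\to0$. Any second orbit of radius different from $1$ therefore avoids infinitely many of the folds. This is the gravitational counterpart of the selection by a second disc in Ref.~\cite{BS00}.

Third, the particle may have a mass of its own. Meyer and Schmidt~\cite{MS00} showed that, after reduction and scaling, the planar three-body Hamiltonian with third mass $\epsilon^2$ is the sum of $H_\mu$, a harmonic oscillator, and an analytic term $O(\epsilon)$, away from collisions. In action-angle variables for the oscillator this is again Eq.~(\ref{pert}). For every small $\mu$ and every sufficiently small third mass, the reduced planar three-body problem thus has a set of positive measure of quasi-periodic solutions of the second species.

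Equation~(\ref{henon}) also describes the inner structure of a ring. For example, for $3<m<4$ the H\'enon map has the period-two orbit $x=1\pm\sqrt{m-3}$. Its trace is $14-4m$, so it is elliptic and persists for small $\mu$. Doubled orbits, proposed in Ref.~\cite{BS00} as a source of strands, therefore also occur for a Newtonian satellite.

To summarize, close encounters with an arbitrarily light point mass can confine an open set of particles forever. The number of such rings in the restricted three-body problem tends to infinity as $\mu\to0$, and each has width $O(\mu)$ and volume of order $\mu^5$.

These results have definite limits. They concern planar motion, and we claim no stability against displacements out of the plane. The admissible mass depends on the fold, the admissible perturbation in~(D) depends on the mass, and we give no numerical values for either threshold. The folds constructed for~(C) have small deflection angles, although these are independent of $\mu$. Finally, a real satellite would have to be smaller than the distance~(\ref{dmin}). Whether a particular observed ring is confined in this way remains a separate, quantitative question.

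\end{document}
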